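# Order Invariance Beyond Decomposable Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

Elberfeld, Frickenschmidt and Grohe proved two results for graphs of bounded treewidth and for $K_{3,\ell}$-minor-free graphs: order-invariant MSO equals counting MSO, and order-invariant FO is contained in MSO. They proposed extending both to all classes with an excluded minor. We prove this and go further.

On a subgraph-closed class, order-invariant MSO equals counting MSO if and only if the class excludes a topological minor. For the logics with edge-set quantifiers, we characterize the collapse on all hereditary classes. Order-invariant FO is contained in MSO on every class that excludes a complete bipartite subgraph. With edge-set quantifiers, this containment holds on all finite structures.

## 1. Introduction

Structures are finite and nonempty, over a finite relational vocabulary $\tau$. Graph terminology applied to a structure refers to its Gaifman graph.

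MSO quantifies over elements and sets of elements. MSO₂ also quantifies over edges and sets of edges of the Gaifman graph, so it is contained in guarded second-order logic. CMSO and CMSO₂ add tests for the size of a set modulo a fixed number.

A sentence over $\tau\cup\{<\}$ is *order-invariant* if, on every $\tau$-structure, its truth value is the same for all linear orders $<$. We write <-inv-L for the order-invariant sentences of a logic L. In <-inv-MSO₂, the edges are those of the unordered structure.

### Previous results

Courcelle [5] proved <-inv-MSO = CMSO on forests. Ganzow and Rubin [8] showed that this fails on general structures. Benedikt and Segoufin [1] proved <-inv-FO ⊆ MSO for bounded degree and for bounded treewidth. The treewidth case relies on definable tree decompositions, which were established in [4].

Elberfeld, Frickenschmidt and Grohe [7] proved both <-inv-MSO = CMSO and <-inv-FO ⊆ MSO on classes that admit MSO-definable tree decompositions of bounded adhesion with ordered bags. They verified this hypothesis for bounded treewidth and for $K_{3,\ell}$-minor-free graphs, and left general excluded minors open.

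Since then, definable decompositions have been obtained for bounded linear clique-width [3] and, recently, for bounded clique-width [14]. These reduce the questions on such classes to trees. Among classes excluding a complete bipartite subgraph, however, they cover only bounded treewidth [11].

The 2026 overview in [9, Table 1] lists [1] and [7] as the known containments of <-inv-FO in MSO. For arbitrary structures it lists only locality [10].

### New results

A class is *weakly sparse* if, for some $s$, its members are $K_{s,s}$*-free*, meaning that they have no $K_{s,s}$ subgraph. This includes all classes with an excluded minor, all classes of bounded degeneracy and all nowhere dense classes.

**Theorem 1.**

(a) <-inv-FO ⊆ MSO₂ on the class of all finite structures.

(b) <-inv-FO ⊆ MSO on every weakly sparse class of structures.

An $(m,n)$*-frame* in a graph consists of a set $S$ of $m$ vertices and $n$ connected vertex sets $C_1,\dots,C_n$, called its *parts*, such that:

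- $S,C_1,\dots,C_n$ are pairwise disjoint;
- no edge joins two different parts;
- every vertex of $S$ has a neighbour in every part.

A class is *frame-free* if, for some $t$, no member contains a $(t,t)$-frame.

**Theorem 2.** On every frame-free class of structures, <-inv-MSO₂ = CMSO₂. If the class is also weakly sparse, then <-inv-MSO = CMSO. Both equalities hold on every class excluding a topological minor, and hence on every class excluding a minor.

The first equality also covers dense classes, such as claw-free graphs. The next theorem shows that the hypotheses are exact. *Hereditary* means closed under induced subgraphs.

**Theorem 3.** Let $\mathcal C$ be a class of graphs.

(a) If $\mathcal C$ is closed under subgraphs, then <-inv-MSO = CMSO on $\mathcal C$ if and only if $\mathcal C$ excludes a topological minor.

(b) If $\mathcal C$ is hereditary, then <-inv-MSO₂ = CMSO₂ on $\mathcal C$ if and only if $\mathcal C$ is frame-free.

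(c) If $\mathcal C$ is hereditary and weakly sparse, then <-inv-MSO = CMSO on $\mathcal C$ if and only if $\mathcal C$ is frame-free.

By (a), the hypothesis of the lifting theorems in [7] already fails for the class of 2-degenerate graphs. So Theorem 1 cannot be obtained by applying those theorems.

We prove the upper bounds in a stronger form. Call a sentence $\psi$ without $<$ an *interpolant* for $\varphi$ on $\mathcal C$ if, for all $A\in\mathcal C$,
$$(A,<)\models\varphi\text{ for all orders }<\quad\Longrightarrow\quad A\models\psi\quad\Longrightarrow\quad (A,<)\models\varphi\text{ for some order }<.$$
We construct interpolants for arbitrary $\varphi$. Thus Theorems 1 and 2 also apply to sentences that are invariant only on $\mathcal C$. The separating sentences in Theorem 3 are invariant everywhere.

We do not settle whether <-inv-FO ⊆ MSO holds on all finite structures without edge-set quantifiers.

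### Methods and credit

We work with elimination trees. Using depth-first trees, and comparing subtrees by their attachments, follows Blumensath and Courcelle [2]. Sorting subtrees by logical type appears in [6]. Guessing and checking types along a tree appears in [5, 7]. Our lower bound adapts the divisibility example of [8].

There are two main new ingredients. The first is an MSO definition of elimination trees in weakly sparse graphs (Section 3), which grows paths in a way reminiscent of Gyárfás's path argument [12]. The second is an induction on quantifier rank that sorts subtrees by first-order type even when their boundaries are unbounded, so that their types cannot be guessed (Section 4).

We assume only standard facts about Ehrenfeucht–Fraïssé games [13].

## 2. Preliminaries

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ that have a neighbour in $X$.

We order the subsets of a finite linear order *lexicographically*: $U<V$ if the largest element of their symmetric difference lies in $V$. Equivalently,
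$$\exists b\in V\,\big(b\notin U\ \wedge\ \forall a\in U\,(a>b\to a\in V)\big).\tag{1}$$

### Elimination trees

An *elimination forest* of a graph is a partial order $\sqsubseteq$ on its vertices such that every set $\{u:u\sqsubseteq v\}$ is a chain and the ends of every edge are comparable. It is an *elimination tree* if it has a single root. Put
$$D(v)=\{u:v\sqsubseteq u\},\qquad P(v)=\{u:u\sqsubset v\},\qquad \partial v=N(D(v)).$$
We call $D(v)$ the *cone* of $v$ and $\partial v$ its *boundary*. Note that $\partial v\subseteq P(v)$. An elimination tree is *connected* if every cone, except possibly that of the root, induces a connected subgraph.

A *plan* $\pi$ assigns to each node a total preorder on its children. Equivalent siblings are *tied*, and the equivalence classes are *blocks*.

A $\pi$*-order* is a linear order obtained by breaking all ties arbitrarily and traversing the tree in preorder: first a node, then the cones of its children from first to last. If $\pi'$ arises from $\pi$ by breaking some ties, then every $\pi'$-order is a $\pi$-order.

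Write $x<_\pi y$ if $x\sqsubset y$, or if there are siblings $u\sqsubseteq x$ and $u'\sqsubseteq y$ with $u$ strictly before $u'$ in $\pi$. This relation is first-order definable from $\sqsubseteq$ and $\pi$. Every $\pi$-order extends it. Hence:

**(★)** If $X$ is closed under ancestors and contains no two distinct tied siblings, then every $\pi$-order coincides with $<_\pi$ on $X$.

### Composition

Let $P$ be a possibly empty ordered $\tau$-structure. A $P$*-structure* is an ordered structure that has $P$ as an induced initial segment, with every element of $P$ named by a constant.

The sum $M+M'$ glues two $P$-structures along $P$, places $M\setminus P$ before $M'\setminus P$, and adds no $\tau$-tuples. Write $nM$ for the sum of $n$ copies of $M$.

Inside an ordered structure, if every element of $P$ precedes every element of $X$, write $[P\mid X]$ for the $P$-structure induced on $P\cup X$.

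Let $\equiv_k$ denote equivalence up to quantifier rank $k$, in either FO or MSO. We use four standard facts.

- **(C1)** Sums respect $\equiv_k$.
- **(C2)** Suppose $P\subseteq Q$, and $X,Y$ come after $Q$ and have no neighbours in $Q\setminus P$. Then $[P\mid X]\equiv_k[P\mid Y]$ implies $[Q\mid X]\equiv_k[Q\mid Y]$.
- **(C3)** Forgetting a constant preserves $\equiv_k$.
- **(C4)** For FO, $nM\equiv_k n'M$ whenever $n,n'\ge 2^k$.

For (C1), Duplicator plays separately in the summands. The constants force her answers to agree on $P$. This also works when one corresponding pair of summands carries a marked element. For (C2), she copies moves on $Q\setminus P$. Fact (C3) is immediate. For (C4), she uses the winning strategy on linear orders of lengths $n,n'$ to choose a summand, and copies the move within that summand.

None of these facts requires a bound on $|P|$.

Suppose $<$ is a $\pi$-order, $c_1<\dots<c_n$ are children of $v$, $X_i\subseteq D(c_i)$ and $Q\subseteq P(v)\cup\{v\}$. No $\tau$-tuple meets two of these cones, so
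$$[Q\mid X_1\cup\dots\cup X_n]=[Q\mid X_1]+\dots+[Q\mid X_n].\tag{2}$$

## 3. Defining elimination trees

**Proposition 4.**

(a) There is an MSO₂ formula $\eta(x,y,\bar Z)$ that defines a connected elimination tree in every graph, for suitable values of the parameters $\bar Z$.

(b) For each $s$, there is an MSO formula with the same property for all $K_{s,s}$-free graphs.

**Proof.** We first show that it suffices to define any elimination forest $\sqsubseteq$. Let $D'(u)$ be the component of $G[D(u)]$ containing $u$, and put $u\sqsubseteq' v$ if $v\in D'(u)$.

If $u\sqsubseteq v$ and $D'(u)$ meets $D'(v)$, then $D'(v)\subseteq D'(u)$. It follows that $\sqsubseteq'$ is a partial order whose ancestor sets are chains. If $uv$ is an edge and $u\sqsubseteq v$, then $v\in D'(u)$. So $\sqsubseteq'$ is an elimination forest with connected cones. Choose one root and make it the parent of all other roots. These operations are MSO-definable with one more parameter.

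For (a), take as parameters the edges and the roots of a depth-first spanning forest. Its ancestor relation is a definable elimination forest.

For (b), let $G$ be $K_{s,s}$-free, where we may assume $s\ge2$. For a sequence $w_1,\dots,w_m$ of distinct vertices and $0\le i\le m$, put
$$W_i=\{w_1,\dots,w_i\},\qquad d_i(v)=|N(v)\cap W_i|,\qquad X_i=W_i\cup\{v:d_i(v)\ge s\}.$$
Call the sequence a *light path* if consecutive vertices are adjacent and $d_{i-1}(w_i)\le s$ for all $i$.

*Step 1: MSO can quantify over light paths, including their order.*

Encode a light path by the sets $L_j=\{w_i:d_{i-1}(w_i)=j\}$ for $0\le j\le s$. Let $W$ be their union. For $u\in W$, let $\mathrm{cl}(u)$ be the least set $Y\subseteq W\setminus\{u\}$ closed under the following rule: if $y\in L_j\setminus\{u\}$ has at least $j$ neighbours in $Y$, then $y\in Y$. This set is MSO-definable.

We claim that $\mathrm{cl}(w_i)=W_{i-1}$. By induction on $h$, the rule puts every $w_h$ with $h<i$ into $Y$. Conversely, $W_{i-1}$ is closed. Indeed, for $h>i$ the neighbour $w_{h-1}$ of $w_h$ lies outside $W_{i-1}$, so $d_{i-1}(w_h)<d_{h-1}(w_h)$.

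We can therefore quantify over $L_0,\dots,L_s$ and require that "$y\in\mathrm{cl}(u)$" is a strict linear order on $W$ that enumerates a light path. Representing the index $i$ by $w_i$, we can then define $W_i$ and $X_i$.

*Step 2: constructing a forest.*

We recursively construct *states* $(C_1,w_1,\dots,C_m,w_m)$ with these invariants:

- $w_1,\dots,w_m$ is a light path;
- $C_i$ is a component of $G-X_{i-1}$, and $C_1\supseteq\dots\supseteq C_m$;
- $w_i$ belongs to $C_i$ or has a neighbour in $C_i$.

For each component $C_1$ of $G$, choose $w_1\in C_1$ and create the state $(C_1,w_1)$. Call $w_1$ *selected*, and put $\beta(w_1)=0$.

The *bag* of a state of length $m$ is $B_m=C_m\cap X_m$. It may be empty. Every $v\in B_m\setminus\{w_m\}$ lies outside $W_m$ and satisfies $d_{m-1}(v)<s\le d_m(v)$. Hence $v$ is adjacent to $w_m$ and has exactly $s$ neighbours in $W_m$.

Since $G$ is $K_{s,s}$-free, fewer than $s$ of these vertices share any given neighbourhood in $W_m$. Give them labels $\alpha(v)\in\{1,\dots,s\}$ that are distinct whenever the neighbourhoods coincide. Order $B_m$ as follows. The vertex $w_m$ comes first if it is present. The other vertices are sorted lexicographically by $N(v)\cap W_m$, and then by $\alpha$.

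For each component $C_{m+1}$ of $G[C_m\setminus B_m]$, create one successor state:

1. If $w_m$ has a neighbour in $C_{m+1}$, choose one as $w_{m+1}$. Call it *selected*, and put $\beta(w_{m+1})=d_m(w_{m+1})\in\{1,\dots,s-1\}$.
2. Otherwise, let $w_{m+1}$ be the first vertex of $B_m$ that has a neighbour in $C_{m+1}$.

We check that case 2 is well defined. If $B_m$ were empty, then $w_m\notin C_m$, so $w_m$ would have a neighbour in $C_m=C_{m+1}$ and case 1 would apply. Thus $B_m\neq\emptyset$. As $C_m$ is connected, some vertex of $B_m$ has a neighbour in $C_{m+1}$. Such a vertex is not $w_m$. So it lies outside $W_m$, is adjacent to $w_m$, and has exactly $s$ neighbours in $W_m$. The invariants are therefore preserved in both cases.

The recursion terminates, because the vertices of a light path are distinct. The bags of a state and of all its extensions partition its last set $C_m$. In particular, the bags of all states partition $V(G)$.

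A selected vertex lies in the bag of the state that selects it. Thus $\alpha$ and $\beta$ are assigned at most once to each vertex. Where they are unassigned, put $\alpha=1$ and $\beta=s$.

Suppose $y$ lies in the bag $B_m$ of a state, and let $B_1,\dots,B_{m-1}$ be the bags of its prefixes. Put $x\sqsubseteq y$ if $x\in B_1\cup\dots\cup B_{m-1}$, or if $x\in B_m$ and $x$ is not later than $y$ in $B_m$. This is a forest order.

The two ends of an edge stay in a common set $C_i$ until one of them enters $B_i$. The other then lies in that bag or in the bag of an extension. So $\sqsubseteq$ is an elimination forest.

*Step 3: defining the forest from $\alpha$ and $\beta$.*

The vertex $w_1$ is the only vertex of $C_1$ with $\beta=0$. We claim that, in case 1,
$$w_{m+1}\text{ is the only }v\in N(w_m)\cap C_{m+1}\text{ with }\beta(v)=d_m(v).\tag{3}$$
Let $v$ be another vertex of $N(w_m)\cap C_{m+1}$. If $v$ is never selected, then $\beta(v)=s>d_m(v)$. Otherwise $v$ is selected as $w_{j+1}$, for some $j>m$, in an extension of this successor state. Then $v$ is adjacent to $w_j\notin W_m$, so $\beta(v)=d_j(v)>d_m(v)$. This proves (3).

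Take the colour classes of $\alpha$ and $\beta$ as parameters. Given $y$, quantify over a light path with $y\in X_m\setminus X_{m-1}$. Define $C_i$ to be the component of $G-X_{i-1}$ containing $y$, and define $B_i$ and its order as in Step 2. Require that $w_1\in C_1$ and $\beta(w_1)=0$. Require also that each later vertex is the one prescribed by (3) or by case 2, whichever applies.

All these conditions are expressible in MSO, since the counts involved are bounded. By induction on $i$, they force $(C_1,w_1,\dots,C_i,w_i)$ to be a state. Hence they hold exactly for the path of the state whose bag contains $y$. From this path we define $x\sqsubseteq y$ as in Step 2. ∎

Being a connected elimination tree is expressible in MSO. So it suffices to construct interpolants $\psi$ that use a given connected elimination tree $\sqsubseteq$. We then remove $\sqsubseteq$ by passing to
$$\exists\bar Z\,\big(\eta(\cdot,\cdot,\bar Z)\text{ is a connected elimination tree}\ \wedge\ \psi[\eta/{\sqsubseteq}]\big).\tag{4}$$

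## 4. Order-invariant first-order logic

Theorem 1 follows from Proposition 4, formula (4) and the next result.

**Proposition 5.** Every FO sentence $\varphi$ over $\tau\cup\{<\}$ has an existential MSO interpolant over $\tau\cup\{\sqsubseteq\}$, valid on all structures equipped with an elimination tree.

Fix such a structure $(A,\sqsubseteq)$. In this section, $\equiv_k$ is FO equivalence for $\tau$, $<$ and the constants. It does not involve $\sqsubseteq$.

Call a plan $\rho$ *$k$-uniform* if, for every $\rho$-order and all tied siblings $u,v$,
$$[P(u)\mid D(u)]\equiv_k[P(v)\mid D(v)].$$
This makes sense because siblings satisfy $P(u)=P(v)$.

A *$k$-marking* of $\rho$ is a map $\mu:A\to\{-2^k,\dots,2^k\}$ such that, within each block of $\rho$:

- every nonzero value is used at most once;
- if $0$ is used, then every value is used.

Such a map always exists. Blocks of size at most $2^{k+1}$ receive distinct nonzero values. Larger blocks receive each nonzero value once, and $0$ on all remaining members.

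Let $\rho[\mu]$ be the plan obtained from $\rho$ by breaking ties according to $\mu$. For $x\in D(v)$, define the retained set
$$R_v(x)=\{y\in D(v):\text{ every }u\text{ with }v\sqsubset u\sqsubseteq y\text{ satisfies }\mu(u)\ne0\text{ or }u\sqsubseteq x\}.$$
It contains $v$ and $x$. Put $R_v=R_v(v)$.

**Lemma 6.** Let $\rho$ be $k$-uniform, let $\mu$ be a $k$-marking of $\rho$, and let $\pi=\rho[\mu]$. For every $\pi$-order $<$, every node $v$ and every $x\in D(v)$,
$$\big([P(v)\mid D(v)],x\big)\equiv_k\big([P(v)\mid R_v(x)],x\big).$$
Moreover, $<$ coincides with $<_\pi$ on $P(v)\cup R_v(x)$.

**Proof.** Two distinct $\pi$-tied siblings both have value $0$. If both belonged to $P(v)\cup R_v(x)$, both would be $\sqsubseteq x$, which is impossible. So the last assertion follows from (★).

We prove the equivalence by induction from the leaves, where it is trivial. For each child $c$ of $v$, the induction hypothesis with $x=c$ also gives the unmarked equivalence $[P(c)\mid D(c)]\equiv_k[P(c)\mid R_c]$.

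Put $Q=P(v)\cup\{v\}$. By (2), $[Q\mid D(v)\setminus\{v\}]$ is the sum of the structures $[Q\mid D(c)]$ over the children $c$ of $v$. Either $x=v$ is a constant, or $x$ lies in exactly one of their cones. Call $c$ *discarded* if $\mu(c)=0$ and $x\notin D(c)$.

Consider a block of $\rho$ that contains a discarded child. Its members are consecutive among the children. Their unmarked summands are $\equiv_k$-equivalent, because $<$ is a $\rho$-order. The block begins with $2^k$ members of negative value and ends with $2^k$ members of positive value.

If the cone of some member contains $x$, split the rest of the block into the segment before that member and the segment after it. Otherwise treat the whole block as one segment.

Any segment that contains a discarded child contains all the negative members or all the positive members. So at least $2^k$ of its summands are not discarded. By (C1) and (C4), deleting the discarded summands preserves $\equiv_k$, with $x$ marked.

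Do this in every block. Then use the induction hypothesis and (C1) to replace each remaining cone $D(c)$ by $R_c(x)$ if it contains $x$, and by $R_c$ otherwise. The result is $[Q\mid R_v(x)\setminus\{v\}]$. Finally, forget the constant $v$ by (C3). ∎

Lemma 6 permits one arbitrary marked element. This lets us pass from rank $k$ to rank $k+1$.

**Lemma 7.** Under the hypotheses of Lemma 6, some $(k+1)$-uniform plan is first-order definable in $(A,\sqsubseteq,\rho,\mu)$, by a formula that depends only on $\tau$ and $k$.

**Proof.** Fix a family of siblings, and let $P$ be their common set of proper ancestors. Note that $P\ne\emptyset$.

Let $M$ be a $P$-structure with $M\setminus P\neq\emptyset$, and let $\bar a$ be a tuple of $j\le k+1$ elements of $M\setminus P$. Define the *level-$j$ type* $\mathrm{tp}(M,\bar a)$ as follows.

- If $j=k+1$, it is the set of atomic formulas, with constants from $P$, that $\bar a$ satisfies.
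- If $j\le k$, it is the set $\{\mathrm{tp}(M,\bar ab):b\in M\setminus P\}$.

By the Ehrenfeucht–Fraïssé theorem, two level-$j$ types are equal exactly when the marked structures are $\equiv_{k+1-j}$-equivalent. Moves in $P$ can be ignored, since its elements are constants.

By Lemma 6, for each of our siblings $v$ and every $\pi$-order,
$$\mathrm{tp}([P\mid D(v)])=\big\{\mathrm{tp}([P\mid R_v(x)],x):x\in D(v)\big\}.\tag{5}$$
Every structure on the right is ordered by $<_\pi$. Hence this type does not depend on the $\pi$-order. Call it $T_v$.

We now order the types of each level. Represent an atomic formula with constants by a pair $(\delta,\bar p)$. Here $\delta$ comes from a fixed finite list of atomic formulas, and $\bar p$ is a tuple of bounded length from $P$. Since $\sqsubseteq$ linearly orders $P$, these pairs have a definable linear order. Order the level-$(k+1)$ types lexicographically as sets of such pairs. Then, for $j=k,\dots,0$, order the level-$j$ types lexicographically as sets of level-$(j+1)$ types.

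To define these comparisons in FO, represent $T_v$ by $v$. For $j\ge1$, represent
$$\mathrm{tp}([P\mid R_v(a_1)],a_1,\dots,a_j)$$
by the tuple $(v,a_1,\dots,a_j)$, where $a_1\in D(v)$ and $a_2,\dots,a_j\in R_v(a_1)$. The set of representing tuples is first-order definable.

At level $k+1$, membership of $(\delta,\bar p)$ in a represented type is first-order definable: evaluate $\delta$, reading $<$ as $<_\pi$. Formula (1) therefore defines the order between represented types of this level. It also gives their equality, as the failure of both strict comparisons.

At each level $j\le k$, the members of a represented type are exactly the types represented by the one-element extensions of its tuple. For $j=0$ this is (5). So (1), together with order and equality at level $j+1$, defines order and equality at level $j$.

After $k+1$ such steps we have an FO formula that compares $T_u$ and $T_v$ for siblings $u,v$. It is the same formula for all sibling families, since $P=P(v)$ is definable from $v$.

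Let $\rho'$ be obtained from $\pi$ by breaking ties according to $T_v$. Every $\rho'$-order is a $\pi$-order. By (5), $\rho'$ is $(k+1)$-uniform. ∎

**Proof of Proposition 5.** Let $q$ be the quantifier rank of $\varphi$, and let $r$ be the root. The plan $\rho_0$ that ties all siblings is $0$-uniform, because quantifier-free sentences mention only constants.

The interpolant existentially quantifies over maps $\mu_k:A\to\{-2^k,\dots,2^k\}$ for $0\le k\le q$. For $k<q$, it defines $\rho_{k+1}$ from $\rho_k$ and $\mu_k$ by the formula of Lemma 7. It then asserts:

1. For each $k\le q$, the map $\mu_k$ is a $k$-marking of $\rho_k$.
2. The sentence $\varphi$ holds in the substructure on $R_r$ ordered by $<_\pi$, where $\pi=\rho_q[\mu_q]$ and $R_r$ is defined from $\mu_q$.

Both conditions are first-order. Maps satisfying condition 1 exist, since we can choose them one after another.

For any such maps, Lemma 7 shows inductively that $\rho_q$ is $q$-uniform. By Lemma 6, the structure in condition 2 is $\equiv_q$-equivalent to $(A,<)$ for every $\pi$-order $<$. Thus our sentence holds if all orders satisfy $\varphi$, and it fails if no order does. ∎

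## 5. Order-invariant monadic second-order logic

Call an elimination tree *$t$-thin* if no $t$ distinct siblings have the same boundary of size at least $t$.

**Lemma 8.** In a graph without a $(t,t)$-frame, every connected elimination tree is $t$-thin.

**Proof.** The cones of $t$ distinct siblings are disjoint and connected, and no edge joins two of them. Together with $t$ vertices of a common boundary, they would form a $(t,t)$-frame. ∎

**Proposition 9.** For every $t\ge1$, every MSO sentence $\varphi$ over $\tau\cup\{<\}$ has a CMSO interpolant over $\tau\cup\{\sqsubseteq\}$, valid on all structures equipped with a $t$-thin elimination tree.

**Proof.** Let $\equiv$ be MSO equivalence up to the quantifier rank of $\varphi$. Let $\Theta$ be the set of $\equiv$-classes of $P$-structures with $|P|<t$, where the constants are numbered in increasing order. This set is finite, and each class is defined by an MSO sentence.

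By (C1), the classes over a fixed $P$ form a finite semigroup under $+$. So there is $p\ge1$ with $p\theta=2p\theta$ for all $\theta\in\Theta$. Consequently,
$$n\theta=n'\theta\quad\text{whenever }n,n'\ge p\text{ and }p\text{ divides }n-n'.\tag{6}$$

Call a node $v$ *narrow* if $|\partial v|<t$, and *wide* otherwise. The interpolant guesses a labelling $\lambda$ and a map $\gamma:A\to\{0,\dots,2p\}$, and checks four conditions.

**(L1)** Narrow nodes have labels in $\Theta$. Wide nodes have labels in $\{1,\dots,t\}$. Distinct wide siblings with the same boundary have different labels.

Let $\rho$ be the plan that sorts siblings first by their boundaries, lexicographically along their common chain of ancestors, and then by a fixed order on the labels. Every block with more than one member consists of narrow nodes with the same boundary and the same label.

**(L2)** In each block $B$ of $\rho$, every nonzero value of $\gamma$ occurs at most once. For $B^+=\{c\in B:\gamma(c)\neq0\}$, either $B^+=B$, or else $|B^+|\ge p$ and $p$ divides $|B\setminus B^+|$.

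Let $\pi$ be obtained from $\rho$ by breaking ties according to $\gamma$. In this proof, put
$$R_v=\{y\in D(v):\gamma(u)\ne0\text{ for all }u\text{ with }v\sqsubset u\sqsubseteq y\}.$$
By (★), every $\pi$-order coincides with $<_\pi$ on $P(v)\cup R_v$.

**(L3)** For every narrow $v$, the structure $[\partial v\mid R_v]$, ordered by $<_\pi$, belongs to the class $\lambda(v)$.

**(L4)** For the root $r$, the structure $[\emptyset\mid R_r]$, ordered by $<_\pi$, satisfies $\varphi$.

All four conditions are expressible in CMSO. For (L3), relativize the sentence defining $\lambda(v)$ to $\partial v\cup R_v$.

*Conditions (L1)–(L3) can always be met.* Process the nodes from the leaves upwards. When we reach $v$, its narrow children already have labels. Label its wide children as in (L1), which is possible by thinness.

In each resulting block, of size $n$ say, give distinct nonzero $\gamma$-values to all members if $n<p$. Otherwise give them to $p+(n\bmod p)$ members, and give the rest the value $0$. The ordered structure $[\partial v\mid R_v]$ is now determined. If $v$ is narrow, let $\lambda(v)$ be its class. The value $\gamma(r)$ is arbitrary.

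*Under (L1)–(L3), for every $\pi$-order and every node $v$,*
$$[\partial v\mid D(v)]\equiv[\partial v\mid R_v].\tag{7}$$
We use induction from the leaves, where (7) is trivial. By the induction hypothesis and (L3), every narrow child $c$ of $v$ satisfies $[\partial c\mid D(c)]\in\lambda(c)$.

Let $B$ be a $\rho$-block of children of $v$, with common boundary $S$. Then
$$\Big[S\Bigm|\bigcup_{c\in B}D(c)\Big]\equiv\Big[S\Bigm|\bigcup_{c\in B^+}D(c)\Big]\equiv\Big[S\Bigm|\bigcup_{c\in B^+}R_c\Big].$$
The first equivalence is trivial if $B^+=B$. Otherwise $|B|\ge2$, so all summands in (2) belong to the same class in $\Theta$, and (6) applies. The second equivalence follows from the induction hypothesis and (C1).

We have $S\subseteq Q:=\partial v\cup\{v\}$. By (C2), we may replace $S$ by $Q$ in the display. Summing over the blocks and forgetting the constant $v$ gives (7).

At the root, (7) shows that (L4) holds exactly when the $\pi$-orders satisfy $\varphi$. So our sentence is an interpolant. ∎

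**Proof of Theorem 2.** A linear order allows MSO to count modulo any fixed number. It also induces a definable linear order on the edges. Hence CMSO ⊆ <-inv-MSO and CMSO₂ ⊆ <-inv-MSO₂.

For the converse inclusions, suppose the class has no $(t,t)$-frame, where we may take $t\ge3$. If the class is weakly sparse, then Proposition 4(b), Lemma 8, Proposition 9 and (4) give <-inv-MSO ⊆ CMSO.

For MSO₂, let $\sqsubseteq$ be a connected elimination tree of $A$. It is $t$-thin by Lemma 8. Extend $A$ to a structure $A'$ by adding one new element for each Gaifman edge, a predicate for the new elements, and an incidence relation between each new element and its two ends.

Make each new element a leaf child of its deeper end. This gives an elimination tree of $A'$. The boundaries of old nodes do not change, because an edge with an end in $D(v)$ has its deeper end in $D(v)$. New nodes have boundaries of size two. So the new tree is $t$-thin.

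An MSO₂ sentence about $(A,<)$ becomes an MSO sentence about $A'$ that uses the order only on old elements. Apply Proposition 9 to it, and translate the resulting CMSO sentence back into a CMSO₂ sentence about $(A,\sqsubseteq)$. Proposition 4(a) and (4) then remove $\sqsubseteq$.

Finally, let $t=h^2$. A graph with a $(t,t)$-frame contains a subdivision of $K_h$: choose $h$ vertices of $S$ and connect each pair through a different part. A $K_{t,t}$ subgraph also contains such a subdivision. Thus every class excluding a topological minor is both frame-free and weakly sparse. ∎

## 6. The hypotheses are exact

A component $C$ of $G-S$ is *full* if $N(C)=S$. Call a nonempty set $S$ *dividing* if $G-S$ has at least three components, all of them are full, and $|S|$ divides their number.

Let $\mathrm{Div}$ be the property of having a dividing set. Let $\mathrm{Div}_s$ be the property of having a dividing set $S$ such that every vertex outside $S$ has fewer than $s$ neighbours in $S$.

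**Lemma 10.** $\mathrm{Div}$ is definable in <-inv-MSO₂, and $\mathrm{Div}_s$ is definable in <-inv-MSO.

**Proof.** Guess $S$. Only the divisibility condition needs the order. Sort the components of $G-S$ by their least vertices. Then $|S|$ divides their number exactly when there is a map $f$ from the components to $S$ such that:

- the first component maps to $\min S$, and the last maps to $\max S$;
- passing to the next component advances $f$ by one step in the cyclic order on $S$.

All components are full. So in MSO₂ we can encode $f$ by a set containing exactly one edge from each component to $S$.

For $\mathrm{Div}_s$, we instead mark one vertex in each component with a number $j<s$. The mark means that the value of $f$ is the $j$th neighbour of that vertex in $S$.

Both sentences express the stated property under every order. ∎

A part of a frame is *minimal* if it has no proper connected subset in which every vertex of $S$ has a neighbour.

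**Lemma 11.** Suppose $(S;C_1,\dots,C_n)$ is an $(m,n)$-frame with minimal parts that covers all vertices of $G$, where $m\ge1$ and $n\ge m+2$. Then no set other than $S$ is dividing. Hence $G$ has $\mathrm{Div}$ if and only if $m$ divides $n$.

**Proof.** Suppose $S'\neq S$ is dividing. If $S'\subsetneq S$, then $G-S'$ is connected, which is impossible. So $S'$ contains a vertex $x$ of some part $C_j$.

We claim that at most one component of $G-S'$ is disjoint from $S$. Suppose $F$ and $F'$ are two such components. Each is connected, avoids $S$ and contains a neighbour of $x$. So both lie in $C_j$.

Every component of $G[C_j\setminus F]$ contains a vertex of $N(F)=S'=N(F')$. Since $F'$ is a connected subset of $C_j\setminus F$, the set $C_j\setminus F$ is connected. Also, every vertex of $S$ with a neighbour in $F$ has one in $F'$. This contradicts the minimality of $C_j$ and proves the claim.

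Thus $G-S'$ has at most $m+1$ components. By divisibility, $|S'|\le m+1<n$. So some part $C_i$ avoids $S'$, and all of $S\setminus S'$ lies in the component containing $C_i$. By the claim, $G-S'$ has at most two components, a contradiction. ∎

The next lemma is a pumping argument of the kind used in [8]. What matters is that the period does not depend on $|S|$.

**Lemma 12.** Let $\psi$ be a CMSO₂ sentence whose moduli all divide $\ell$. Let $H$ be a graph and $S\subsetneq V(H)$. Let $H_n$ consist of $n$ copies of $H$ glued along $H[S]$. Then $H_n$ and $H_{n+\ell}$ agree on $\psi$ for all sufficiently large $n$.

**Proof.** Use the standard syntax with only set variables, ranging over sets of vertices and edges. The atomic formulas express inclusion, being a singleton, consisting of vertices, incidence between some members of two sets, and size modulo $\ell$.

An assignment to a fixed list of variables colours the common part $H[S]$ and the private part of each copy. A private part has finitely many possible colourings. Write $a\approx_z b$ if $a=b$, or if $a,b\ge z$ and $a\equiv b\pmod\ell$.

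We show that every formula has a threshold $z$ with the following property. Two assignments, in $H_n$ and $H_{n'}$, give the same truth value if they agree on the common part and the multiplicities of each private colouring are $\approx_z$-equivalent.

For atomic formulas, $z=2$ works. Boolean connectives are immediate.

Consider $\exists X\chi$, where $\chi$ has threshold $z$. Each private colouring has the same number $d$ of extensions to $X$. It suffices to prove the following: if $a\approx_{d(z+\ell)}b$ and $a=a_1+\dots+a_d$, then $b=b_1+\dots+b_d$ for some $b_i\approx_z a_i$.

This is clear if $a=b$. Otherwise some $a_i$ is at least $z$. Reduce every such $a_i$ by a multiple of $\ell$ into the interval $[z,z+\ell)$. The new sum is at most $b$ and is congruent to $b$ modulo $\ell$. Add the difference to one of the terms that are at least $z$.

This completes the induction. Applying the result to the sentence $\psi$ proves the lemma. ∎

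**Proof of Theorem 3.** All "if" directions follow from Theorem 2.

*(b)* Suppose $\mathcal C$ is hereditary and not frame-free. By Lemma 10, it suffices to show that no CMSO₂ sentence $\psi$ defines $\mathrm{Div}$ on $\mathcal C$. Let $\psi$ have quantifier rank $q$, let $\ell\ge1$ be a common multiple of its moduli, and put $m=\ell+1$.

The graphs in $\mathcal C$ contain $(m,n)$-frames for arbitrarily large $n$. We may shrink their parts to minimal ones. In each frame, enumerate $S$, and regard each $G[S\cup C_i]$ as a graph whose vertices and edges inside $S$ are named by constants.

There are finitely many equivalence classes of such graphs for CMSO₂ sentences of rank at most $q$ with moduli dividing $\ell$. So one class $\theta$ occurs arbitrarily often within a single frame. By heredity, for every $n$ there is a graph $G_n\in\mathcal C$ consisting of an $(m,n)$-frame whose parts are minimal and all have class $\theta$.

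Fix a representative $H$ of $\theta$, and form $H_n$ as in Lemma 12. Gluing along the named part preserves our equivalence. As in (C1), Duplicator plays separately in the pieces. Corresponding sets agree on the common part, and the residues of their private parts add. Hence $G_n$ and $H_n$ agree on $\psi$.

By Lemma 12, $G_n$ and $G_{n+\ell}$ agree on $\psi$ for all large $n$. Take $n$ to be a large multiple of $m$. By Lemma 11, $G_n$ has $\mathrm{Div}$ and $G_{n+\ell}$ does not. So $\psi$ does not define $\mathrm{Div}$ on $\mathcal C$.

*(c)* Suppose in addition that the graphs in $\mathcal C$ are $K_{s,s}$-free. In an $(m,n)$-frame, at most $(s-1)\binom ms$ vertices outside $S$ have $s$ or more neighbours in $S$. In the argument for (b), discard the parts containing such vertices before choosing $\theta$.

Then $\mathrm{Div}_s$ and $\mathrm{Div}$ agree on all the graphs $G_n$. So $\mathrm{Div}_s$, which is definable in <-inv-MSO, is not even CMSO₂-definable on $\mathcal C$.

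*(a)* Suppose $\mathcal C$ is closed under subgraphs and excludes no topological minor. For every $t$, it then contains a subdivision of $K_{t,t}$ in which every edge is subdivided at least once. This graph is $K_{2,2}$-free. It contains a $(t,t)$-frame: take one side of $K_{t,t}$ as $S$, and the components left after deleting $S$ as parts.

Thus the $K_{2,2}$-free members of $\mathcal C$ form a hereditary, weakly sparse class that is not frame-free. By (c), <-inv-MSO differs from CMSO on this subclass, and therefore on $\mathcal C$. ∎
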